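\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}
\title{On degree-driven greedy algorithms for random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider greedy algorithms that build an independent set in $G(n,p)$, or in a random regular graph of density $p$, with access to the current degrees of all remaining vertices. Uniformly in $1/n\le p\le1-\eps$, no such algorithm finds more than $\log_{1/(1-p)}(np)+O(1/p)$ vertices, and the minimum degree rule attains this value. The classical rule that deletes a vertex of maximum degree until no edge is left finds only $\Theta(1/p)$ vertices. On $G(n,1/2)$ the two rules therefore return $\log_2n+O(1)$ and $O(1)$ vertices, respectively. Under the second rule, the degree distribution converges to the explicit solution of a free boundary problem. When $p\to0$ and $np\to\infty$, its output is asymptotic to $\kappa/p$ for a universal constant $\kappa$.
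\end{abstract}
\maketitle

\section{Introduction}

\subsection{Deletion processes and greedy algorithms}

Fix $\eps\in(0,1)$. Let $n\ge2$ and $1/n\le p\le1-\eps$, and put $b=1/(1-p)$. Throughout, $G$ is either the binomial random graph $G(n,p)$ or a uniformly random $d$-regular graph on $[n]$, in which case $p=d/(n-1)$. The algorithms we study remove the vertices of $G$ one at a time.

\begin{definition}\label{def:del}
A deletion process is a sequence of sets $V_n=[n]$, $V_{m-1}=V_m\setminus\{v_m\}$, $1\le m\le n$, in which $v_m\in V_m$ is $\F_m$-measurable. Here $G_m=G[V_m]$, $d_i(m)$ is the degree of $i$ in $G_m$, and $\F_m$ is generated by a random seed independent of $G$ and by the labelled degree sequences $(d_i(k))_{i\in V_k}$, $m\le k\le n$.

A degree-driven algorithm is a deletion process together with $\F_{m-1}$-measurable decisions whether to accept $v_m$. If $v_m$ is accepted, its neighbours in $G_m$ are deleted next and none of them is accepted. The output $I$ is the set of accepted vertices.
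\end{definition}

Time runs from $m=n$ down to $m=0$. By comparing consecutive degree sequences, one reads off from $\F_m$ all edges with an endpoint outside $V_m$. No bound is placed on computation. The output is always an independent set.

There are two classical examples. The algorithm MIN repeatedly accepts a vertex of minimum current degree and deletes its neighbours. The algorithm MAX always deletes a vertex of maximum current degree, and accepts it only if that degree is zero. Thus MAX is the greedy vertex cover algorithm \cite{Jo}. Applied to the complement graph, it is minimum degree peeling, which produces the smallest-last ordering \cite{MB} and is used to search for cliques and dense subgraphs \cite{AITT,FR}. Ties may be broken by any $\F_m$-measurable rule.

The greedy algorithm that ignores degrees finds $(1+o(1))\log_2n$ vertices in $G(n,1/2)$ \cite{GM}, and its $O(1)$ fluctuations are understood \cite{Fi}. This is half the independence number. Karp \cite{Ka} asked whether a polynomial time algorithm can do substantially better, and using degrees is the first improvement one would try. For fixed average degree $d$, degree-based rules have been analysed through differential equations \cite{FS,Wo,We}, and MIN is asymptotically optimal on $G(n,d/n)$ when $d<e$ \cite{JS}. These equations have not yielded the behaviour for large $d$. There, MIN is reported to match the degree-blind algorithm to leading order \cite{AR}, with a gain that decays very slowly in simulations. The recent paper \cite{UBJS} analyses the rule based on the initial degrees and leaves the asymptotics of MIN open. Upper bounds are known for local algorithms \cite{RV} and online algorithms \cite{GKW}, and they concern the leading term only.

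As for MAX, it always returns at least $\sum_i(1+d_i(n))^{-1}$ vertices \cite{Gr}. Its behaviour in the presence of a large planted clique is studied in \cite{FR,GJX}. We know of no earlier result that determines even the order of its output on $G(n,1/2)$.

This paper determines the output of MIN up to $O(1/p)$, shows that no degree-driven algorithm improves on it by more than this amount, and shows that MAX loses the logarithmic factor altogether. The main difficulty is that the process must be followed over an unbounded number of scales, down to graphs of bounded average degree. We do so with a Lyapunov function that works for every deletion rule. The edge probabilities needed for it come from switchings \cite{Mc} and from resampling the symmetric difference of two neighbourhoods; see \cite{Co,LW} for related uses of these operations.

On an intermediate scale, the degrees under MAX behave as diffusing particles of which the extreme one is removed. Such systems lead to free boundary problems \cite{DFPS,BBP}. To identify the limit, we record the removals in a space-time measure that satisfies a complementarity condition. This formulation is due to Atar \cite{At}, and is used for the Atlas model by Atar and Budhiraja \cite{AB}. It spares us any regularity theory for the boundary.

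\subsection{Notation}
Write $D_m=pm$ and $\sigma_m=\sqrt{p(1-p)m}$. Let $\bar d_m$ be the average degree of $G_m$, and $d^*_m=d_{v_m}(m)$. Within a single step we omit $m$. The closed neighbourhood of a vertex $i$ is $N[i]$, and $\lan\ph,\mu\ran=\int\ph\,d\mu$. Constants $C$ may change from line to line, and never depend on $n$, $p$ or the deletion rule.

\subsection{Two free boundary problems}
The first problem describes the degrees when $1/p\ll m\ll n$. It is posed for all $t\in\R$, with no initial condition:
\begin{equation}\label{FBP}\tag{FBP}
\partial_t\mu=\tfrac12\partial_{xx}\mu+\tfrac12\partial_x(x\mu)+\mu-\beta .
\end{equation}

\begin{definition}\label{def:fbp}
Let $(\mu_t)_{t\in\R}$ be a weakly continuous path of probability measures on $\R$, and let $\beta=\beta_t(dx)dt$, where the $\beta_t$ are probability measures. The pair $(\mu,\beta)$ is admissible if \eqref{FBP} holds in the sense of distributions and $\liminf_{t\to-\infty}\lan x^4,\mu_t\ran<\infty$. It is a solution if, in addition, for a.e.\ $t$ and all $x$,
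\begin{equation}\label{compl}
\mu_t(-\infty,x]\;\beta_t(x,\infty)=0.
\end{equation}
\end{definition}

Let $X$ have density $(x^2-1)e^{(1-x^2)/2}$ on $(1,\infty)$. Then $\E X=2$, and $U_*(x):=\PP(X>x)$ equals $xe^{(1-x^2)/2}$ for $x\ge1$. Direct differentiation shows that $\mu_t=\mathrm{Law}(X)$, $\beta_t=\delta_1$ is a solution.

The second problem describes the scale $m\asymp1/p$ when $p\to0$:
\begin{equation}\label{DFBP}\tag{DFBP}
\min\Big\{z-F_k(z),\ F_k'(z)+\frac kz\big(F_{k+1}(z)-F_k(z)\big)\Big\}=0,\qquad k\ge1,\ z>0.
\end{equation}

\begin{definition}\label{def:dfbp}
A solution of \eqref{DFBP} is a sequence $0\le F_1\le F_2\le\cdots$ of locally Lipschitz functions that satisfies \eqref{DFBP} a.e.\ and has the following two properties. On each bounded interval, $F_k(z)=z$ for all large $k$. For each $\alpha\in(0,1)$,
\begin{equation}\label{infty}
F_{\lfloor\alpha z\rfloor}(z)\to0,\qquad z-F_{\lceil z/\alpha\rceil}(z)\to0\qquad\text{as }z\to\infty.
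\end{equation}
\end{definition}

\subsection{Main results}

\begin{theorem}\label{th1}
For each $r\ge1$ there is $C=C(\eps,r)$ such that the following hold for all $L\ge1$.

(a) Every degree-driven algorithm satisfies
\[
\PP\big(|I|>\log_b(np)+L/p\big)\le CL^{-r}.
\]

(b) MIN satisfies $\PP\big(\big||I|-\log_b(np)\big|>L/p\big)\le CL^{-r}$.

(c) A degree-driven algorithm that accepts only vertices of current degree at most one satisfies $\PP(|I|>L/p)\le CL^{-r}$. For MAX, $1/(2p)\le\E|I|\le C/p$.
\end{theorem}

Thus, for fixed $d$ and $n\to\infty$, MIN finds a fraction $(\log d+O(1))/d$ of the vertices of $G(n,d/n)$ or of a random $d$-regular graph. Passing to complements, minimum degree peeling of $G(n,1/2)$ ends in a clique whose size has all moments bounded uniformly in $n$.

A \emph{degree-driven colouring} is a deletion process that gives each $v_m$ an $\F_{m-1}$-measurable colour, so that the resulting colouring is proper. The largest-first rule and DSATUR \cite{Br} are examples.

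\begin{corollary}\label{cor}
For $L,r\ge1$, a degree-driven colouring uses at most $n/(\log_b(np)+L/p)$ colours with probability at most $C(\eps,r)L^{-r}$.
\end{corollary}

The next result describes the graphs that MAX passes through. Here $p$ may depend on $n$.

\begin{theorem}\label{th2}
Let $M=M_n$ satisfy $M/n\to0$ and $pM\to\infty$.

(a) Every deletion process satisfies $\bar d_M\ge pM-(4+o_{\PP}(1))\sigma_M$.

(b) MAX satisfies $\bar d_M=pM-(4+o_{\PP}(1))\sigma_M$. The empirical law of $(pM-d_i(M))/\sigma_M$, $i\in V_M$, converges weakly, in probability, to the law of $2+X$. If $m$ is chosen independently and uniformly from $\{M,\dots,2M\}$, then $G_m$ has maximum degree $pm-(3+o_{\PP}(1))\sigma_m$.

The same statements hold with deviations from $pM$ and $pm$ reversed in sign, and with maximum degree replaced by minimum degree.
\end{theorem}

For example, for any $1\ll M\ll n$, the last $M$ vertices in the minimum degree peeling of $G(n,1/2)$ span $M^2/4+(1+o_{\PP}(1))M^{3/2}$ edges.

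\begin{theorem}\label{th3}
Problem \eqref{DFBP} has a unique solution, and $\kappa:=\int_0^\infty F_1(z)dz\in[1,\infty)$. If $p\to0$ and $np\to\infty$, then the output of MAX satisfies $p|I|\to\kappa$ in probability.
\end{theorem}

\subsection{About the assumptions}
The restriction on the available information cannot be dropped. A polynomial time algorithm colours $G(n,1/2)$ with $n/(\log_2n+c\sqrt{\log_2n})$ colours \cite{KS}, and by Corollary \ref{cor} no degree-driven rule matches it. Our results therefore do not answer Karp's question for general algorithms. We also do not identify the constant in the $O(1/p)$ term for MIN, a closed form for $\kappa$, or a limit law for the output of MAX when $p$ is fixed.

\subsection{Organization of the paper}
Section \ref{s2} estimates edge probabilities given the degrees. Section \ref{s3} derives moment bounds that hold on all scales. Section \ref{s4} shows that limits solve the two free boundary problems, and Section \ref{s5} proves uniqueness for both. The main results are deduced in Section \ref{s6}.

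\section{Edge probabilities}\label{s2}

The starting point is the following standard observation.

\begin{lemma}\label{lem:unif}
Given $\F_m$, the graph $G_m$ is uniformly distributed over the graphs on $V_m$ with degrees $d_i(m)$.
\end{lemma}
\begin{proof}
Fix the seed. Replacing $G_m$ inside $G$ by another graph with the same degrees changes neither the probability of $G$ nor the degree sequences of $G[V_k]$, $k\ge m$. By downward induction on $k$, it does not change the history of the process. Conversely, graphs with the same history differ only inside $V_m$.
\end{proof}

In the rest of this section, $H$ is a uniform graph on $m$ vertices with given degrees $d_i$, its edge indicators are $\xi_{ij}$, and $D=pm$. We assume
\begin{equation}\label{reg}
\sum_i(d_i-D)^2\le\eta^3mD^2,\qquad D\ge1/\eta,\qquad \eta\le\eta_0,
\end{equation}
where $\eta_0=\eta_0(\eps)$ is sufficiently small. Constants in this section depend only on $\eps$. Call $i$ \emph{typical} if $|d_i-D|\le\eta D$, and let $A$ be the set of other vertices. It follows from \eqref{reg} that $\max_i d_i\le2D\sqrt m$ and
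\begin{equation}\label{reg2}
\sum_i|d_i-D|\le\eta mD,\qquad |A|\le\eta m,\qquad\sum_{i\in A}(d_i+D)\le3\eta mD.
\end{equation}

\begin{proposition}\label{prop:edge}
Let $v,i,j$ be distinct vertices.

(a) $\E\xi_{vi}\le C(d_v+D)(d_i+D)/(mD)$.

(b) $\E(\xi_{vi}-\xi_{vj})=c^v_{ij}(d_i-d_j)$ with $c^v_{ij}\ge0$. If $v$ and at least one of $i,j$ are typical, then $|mc^v_{ij}-1|\le C\eta$.

(c) If $v,i,j$ are typical, then $|\Cov(\xi_{vi},\xi_{vj})|\le C\eta p$.
\end{proposition}

For $x\ne y$, let $S_{xy}$ be the set of other vertices that are adjacent to exactly one of $x,y$. Note that $|S_{xy}|\ge|d_x-d_y|$. Let $\G_{xy}$ be generated by $S_{xy}$ and all edge indicators except those between $\{x,y\}$ and $S_{xy}$. Given $\G_{xy}$, the neighbours of $x$ in $S_{xy}$ form a uniform subset of size $(|S_{xy}|+d_x-d_y)/2$. Hence, for $u\ne x,y$ and with $0/0=0$,
\begin{equation}\label{trade}
\E[\xi_{ux}-\xi_{uy}\mid\G_{xy}]=(d_x-d_y)\frac{1_{\{u\in S_{xy}\}}}{|S_{xy}|}.
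\end{equation}
To use this identity we need a lower bound on its denominator.

\begin{lemma}\label{lem:twin}
Let $\delta=\eps/40$. If $x$ is typical and $y\ne x$, then $\PP(|S_{xy}|\le\delta D)\le m^{-3}$.
\end{lemma}
\begin{proof}
Let $N_k$ be the number of graphs with $|S_{xy}|=k$, and consider such a graph with $k\le2\delta D$. Let $B$ be the set of common neighbours of $x,y$, and let $Z$ be the complement of $N[x]\cup N[y]$. Then $|B|-1\ge(1-4\delta)D$ and $|Z|\ge\eps m/2$.

Choose $u\in B$, $w\in Z$, and a neighbour $z\notin N[u]$ of $w$. Replace the edges $yu,wz$ by $yw,uz$. This preserves degrees and adds $u,w$ to $S_{xy}$. If $z$ is typical and has $t_z$ neighbours in $Z$, then
\[
|B\setminus N[z]|\ge|B|-1-(d_z-t_z)\ge t_z-5\delta D.
\]
By \eqref{reg2}, $\sum_{z\notin A}t_z\ge\sum_{w\in Z}d_w-\sum_{z\in A}d_z\ge\eps mD/4$. Jensen's inequality for $t\mapsto t(t-5\delta D)_+$ now shows that there are at least $\eps^2mD^2/32$ choices of $(u,w,z)$.

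A given graph arises from at most $(k+2)^2\max_id_i\le9\delta^2D^2\min(m,2D\sqrt m)$ such switchings. Thus $N_k\le\gamma N_{k+2}$, where $\gamma=\frac12\min(1,D/\sqrt m)$. Iterating gives $\PP(|S_{xy}|\le\delta D)\le\gamma^{\lfloor\delta D/2\rfloor}$. If $D\le m^{1/4}$, use $\gamma\le m^{-1/4}$; otherwise use $\gamma\le1/2$. In both cases the bound is at most $m^{-3}$, because $D\ge1/\eta_0$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:edge}]
(a) The bound is trivial if $d_v$ or $d_i$ exceeds $m/10$. In a graph containing $vi$, choose an ordered adjacent pair $(u,w)$ with $u\notin N[v]$ and $w\notin N[i]$, and replace $vi,uw$ by $vu,iw$. The number of choices is at least
\begin{equation}\label{forward}
\sum_kd_k-\sum_{k\in N[v]}d_k-\sum_{k\in N[i]}d_k,
\end{equation}
which is at least $mD/2$ by \eqref{reg2}. A given graph arises in at most $d_vd_i$ ways. Hence $\E\xi_{vi}\le2d_vd_i/(mD)$.

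(b) Put $S=S_{ij}$ and $c^w=c^w_{ij}=\E[1_{\{w\in S\}}/|S|]$. The first assertion follows from \eqref{trade}. Suppose $i$ is typical. By Lemma \ref{lem:twin}, outside an event of probability $m^{-3}$ we have $|S|\ge\max(\delta D,|d_i-d_j|)\ge(d_i+d_j+D)/C$. Together with (a), this gives $c^w\le C(d_w+D)/(mD)$. Since $\sum_wc^w=\PP(S\ne\emptyset)$, \eqref{reg2} yields
\begin{equation}\label{sumc}
\sum_{w\notin A\cup\{i,j\}}c^w=1+O(\eta).
\end{equation}

Next let $v,w\notin\{i,j\}$ be typical. The difference $1_{\{v\in S\}}-1_{\{w\in S\}}$ is nonzero exactly on the event $E\in\G_{vw}$ that precisely one of $i,j$ lies in $S_{vw}$. On $E$, the size $|S|=1+|S\setminus\{v,w\}|$ is $\G_{vw}$-measurable. If, say, $i\in S_{vw}$ and $j\notin S_{vw}$, then the difference equals $(1-2\xi_{vj})(\xi_{vi}-\xi_{wi})$, and the first factor is $\G_{vw}$-measurable. So \eqref{trade} and Lemma \ref{lem:twin}, applied to $v,w$, give
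\[
|c^v-c^w|\le\frac{2\eta}{\delta}\,\E\frac{1_E}{|S|}+m^{-3}\le\frac{2\eta}{\delta}(c^v+c^w)+m^{-3}\le\frac{C\eta}m.
\]
The sum in \eqref{sumc} has $m(1+O(\eta))$ terms, so (b) follows.

(c) Let $k\notin\{v,i,j\}$ be typical. Then $\xi_{vi}$ is $\G_{jk}$-measurable. By \eqref{trade}, Lemma \ref{lem:twin} and (a),
\[
|\Cov(\xi_{vi},\xi_{vj}-\xi_{vk})|\le C\eta\,\E\xi_{vi}+2m^{-3}\le C\eta p.
\]
Also, $\sum_{k\ne v}\Cov(\xi_{vi},\xi_{vk})=0$, since $d_v$ is fixed. The terms with $k\in A\cup\{i\}$ number at most $2\eta m$, and each is at most $\E\xi_{vi}\le Cp$ in absolute value. This proves (c).
\end{proof}

\section{Tightness}\label{s3}

We now show that, under any deletion process, the degrees of $G_m$ stay within $O(\sqrt{D_m})$ of $D_m$ in the sense of moments. Fix an even integer $q\ge6$. Constants may now depend on $q$ as well. Define
\[
W_m=\frac{\sum_{i,j\in V_m}(d_i-d_j)^q}{m^2D_m^{q/2}},\qquad
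a_m=\frac{\bar d_m-p(m-1)}{\sqrt{D_m}},\qquad
g_m=\frac{d^*_m-\bar d_m}{\sqrt{D_m}}.
\]
By Jensen's inequality, $m^{-1}\sum_i(d_i-\bar d)^q\le W_mD_m^{q/2}$.

We choose $\eta$ small in terms of $(\eps,q)$, and then $\theta$ small in terms of $(\eps,q,\eta)$. Call $m$ \emph{good} if
\[
D_m\ge\theta^{-2}\qquad\text{and}\qquad W_m+a_m^q\le\theta^qD_m^{q/2}.
\]
In that case $|\bar d-D|\le2\theta D$, and \eqref{reg} holds. Let $\tau\ge1$ be the largest $m\le n$ that is not good. The events $\{\tau<m\}$ and $\{\tau\le m\}$ belong to $\F_m$.

\begin{lemma}\label{lem:drift}
If $m$ is good, then
\[
\E[W_{m-1}\mid\F_m]\le\Big(1-\frac1{3m}\Big)W_m+\frac{C-g_m^q}m.
\]
\end{lemma}
\begin{proof}
Write $v=v_m$. For $i,j\ne v$, the difference $Y=d_i-d_j$ becomes $Y-\zeta$, where $\zeta=\xi_{vi}-\xi_{vj}\in\{0,\pm1\}$. We have $(Y-\zeta)^q\le Y^q-qY^{q-1}\zeta+C(Y^{q-2}+1)|\zeta|$. By Lemma \ref{lem:unif} and Proposition \ref{prop:edge},
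\[
\E[(Y-\zeta)^q\mid\F_m]\le(1-qc^v_{ij})Y^q+C(Y^{q-2}+1)\frac{(d_v+D)(d_i+d_j+D)}{mD}.
\]
Use $d_i+d_j+D\le|d_i-\bar d|+|d_j-\bar d|+5D$, H\"older's inequality, and $W^{1/q}\sqrt D\le D$. They give
\[
\sum_{i,j}\big((d_i-d_j)^{q-2}+1\big)(d_i+d_j+D)\le Cm^2D^{q/2}(W^{1-2/q}+1).
\]
Put $W'=(1-1/m)^{2+q/2}W_{m-1}$. Summing over pairs, we obtain
\begin{equation}\label{step}
\E[W'\mid\F_m]\le W-R-qT+\frac Cm\Big(1+\frac{d_v}D\Big)(W^{1-2/q}+1).
\end{equation}
Here $C$ does not depend on $\eta$ or $\theta$, and
\[
R=\frac{2\sum_j(d_v-d_j)^q}{m^2D^{q/2}}\ge\frac{2g^q}m,\qquad
T=\frac{\sum_{i,j\ne v}c^v_{ij}(d_i-d_j)^q}{m^2D^{q/2}}\ge0.
\]
We claim that
\begin{equation}\label{step2}
\E[W'\mid\F_m]\le(1-0.9q/m)W+(C-g^q)/m.
\end{equation}

Suppose first that $v$ is typical. Since
\[
\sum_{i,j\in A}(d_i-d_j)^q\le2^q|A|\sum_i(d_i-\bar d)^q,
\]
pairs in $A\times A$ contribute at most $2^q\eta W$ to $W$. Proposition \ref{prop:edge}(b) applies to the other pairs, so $T\ge(0.95W-R)/m$ when $\eta$ is small. By Young's inequality, the last term of \eqref{step} is at most $(0.05qW+C)/m$. As $m\ge2q$, \eqref{step2} follows.

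Suppose next that $v$ is not typical. Then $y:=|d_v-\bar d|/D\ge\eta/2$, $1+d_v/D\le3+y$, and $g^q=y^qD^{q/2}$. Since $\max(1,W)\le\theta^qD^{q/2}$,
\[
0.9qW+C(3+y)(W^{1-2/q}+1)\le C(3+y)\theta^qD^{q/2}\le g^q,
\]
provided $\theta$ is small in terms of $\eta$. Again \eqref{step} gives \eqref{step2}.

Finally, $0.9q-(2+q/2)\ge0.4$ and $m\ge\theta^{-2}$ is large. Dividing \eqref{step2} by $(1-1/m)^{2+q/2}$ completes the proof.
\end{proof}

Let $J_m$ denote the set of integers in $[m,2m]\cap[1,n]$.

\begin{proposition}\label{prop:mom}
For every deletion process, $1\le m\le n$ and $x>0$:

(a) $\E[W_m+a_m^q;\tau\le m]\le C$ and $\sum_{k\in J_m}\E[g_k^q;\tau<k]\le Cm$.

(b) $\PP(W_k+a_k^q>x\text{ for some }k\in J_m\text{ with }k\ge\tau)\le C/x$.

(c) $\PP(p\tau>x)\le Cx^{-q/2}$.
\end{proposition}
\begin{proof}
For regular graphs $W_n=a_n=0$. For $G(n,p)$, the central moments of the binomial law give $\E[W_n+a_n^q]\le C$, since $np\ge1$. Let $w_k=\E[W_k;\tau\le k]$. Lemma \ref{lem:drift} gives
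\[
w_{k-1}\le\Big(1-\frac1{3k}\Big)w_k+\frac{C-\E[g_k^q;\tau<k]}k.
\]
By induction, $w_k\le C$. Summing over $k\in J_m$ then gives the bound on $g$.

Let $m_1=\max J_m$. As $k$ decreases from $m_1$ to $m$, the process
\[
W_{k\vee\tau}1_{\{\tau\le m_1\}}+C(k-m)/m
\]
is a nonnegative supermartingale. The maximal inequality gives (b) for $W$.

The edge density $\rho_k=\bar d_k/(k-1)$ satisfies
\[
\rho_{k-1}-\rho_k=-\frac{2(d^*_k-\bar d_k)}{(k-1)(k-2)},\qquad a_k=\frac{(k-1)(\rho_k-p)}{\sqrt{pk}}.
\]
Therefore, for all $k\in J_m$ with $k\ge\tau$,
\[
|a_k|\le C|a_n|+C\sum_{l>m}m^{1/2}l^{-3/2}|g_l|1_{\{\tau<l\}}.
\]
The weights $m^{1/2}l^{-3/2}$ have bounded sum. By Jensen's inequality and the bound on $g$, applied in dyadic blocks, the right side has bounded $q$-th moment. This proves (a) and (b).

If $D_m\ge\theta^{-2}$ and $\tau\in J_m$, then $W_\tau+a_\tau^q>\theta^qD_m^{q/2}$. By (b), this has probability at most $CD_m^{-q/2}$. Summing over dyadic blocks gives (c).
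\end{proof}

\section{Degree sequence asymptotics}\label{s4}

In this section we identify the equations satisfied by subsequential limits in the two regimes.

\subsection{Large degrees}
Let $M$ be as in Theorem \ref{th2}. Define
\[
\lambda_m=\frac{p(m-1)+\bar d_m}2,\qquad x_i(m)=\frac{\lambda_m-d_i(m)}{\sigma_m},\qquad\nu_m=\frac1m\sum_{i\in V_m}\delta_{x_i(m)}.
\]
This centering is chosen so that the deletion rule cancels from the drift of $x_i$. With $m(t)=\lceil Me^{-t}\rceil\wedge n$, put $\mu^n_t=\nu_{m(t)}$. Let $\beta^n=\beta^n_t(dx)dt$, where $\beta^n_t$ is the unit mass at $x_{v_m}(m)$ for $m=m(t)$. For $\mu^n$ we use weak convergence, locally uniformly in $t$. For $\beta^n$ we use weak convergence on bounded time intervals.

\begin{lemma}\label{lem:hyd}
The sequence $(\mu^n,\beta^n)$ is tight. Along a convergent subsequence, $\lan x,\mu^n_t\ran$ converges jointly, locally uniformly in $t$, to $\lan x,\mu_t\ran$. Every limit is a.s.\ admissible. For MAX, every limit is a.s.\ a solution of \eqref{FBP}.
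\end{lemma}
\begin{proof}
Take $q=12$ and fix $T$. For $|t|\le T$ we have $m(t)\asymp M$ and $D_{m(t)}\to\infty$. By Proposition \ref{prop:mom}(c), $\PP(\tau<m(T))\to1$, so we need only consider steps $m>\tau$. Put $Z_m=1+W_m^{1/q}+|a_m|+|g_m|$. Summing over the steps with $|t|\le T$,
\begin{equation}\label{Zsum}
\sum_m m^{-1}\E[Z_m^{12};\tau<m]\le C_T.
\end{equation}
Also, $\lan x^{12},\nu_m\ran\le C(W_m+a_m^{12})$ and $|x_{v_m}|\le CZ_m$. Hence $\beta^n$ is tight, and by Proposition \ref{prop:mom}(b) so is $\sup_{|t|\le T}\lan x^{12},\mu^n_t\ran$.

Let $\ph\in C_c^\infty(\R)$ and $\mathcal L\ph=\frac12\ph''-\frac x2\ph'$. We show that, uniformly in $|t|\le T$ and in probability,
\begin{equation}\label{weak}
\lan\ph,\mu^n_t-\mu^n_{-T}\ran-\int_{-T}^t\big(\lan\mathcal L\ph+\ph,\mu^n_s\ran-\lan\ph,\beta^n_s\ran\big)ds\to0.
\end{equation}
Consider one step, with $v=v_m$. From $(m-1)\bar d_{m-1}=m\bar d-2d_v$ we get
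\[
h:=\lambda_m-\lambda_{m-1}=\frac{d_v-\bar d+\lambda}{m-1}.
\]
The new position of $i\ne v$ is $x_i'=(x_i+\zeta_i)\sqrt{m/(m-1)}$, where $\zeta_i=(\xi_{vi}-h)/\sigma_m=O(D^{-1/2})$. Moreover,
\begin{equation}\label{incr}
\lan\ph,\nu_{m-1}-\nu_m\ran=\frac1{m-1}\Big[\lan\ph,\nu_m\ran-\ph(x_v)+\sum_{i\ne v}\big(\ph(x_i')-\ph(x_i)\big)\Big].
\end{equation}
Since $\sum_i|\zeta_i|\le C(d_v+m|h|)/\sqrt D\le CZ\sqrt D$, the increment \eqref{incr} is $O(Z\sqrt D/m)$. By \eqref{Zsum}, the steps with $Z>D^{1/20}$ therefore contribute $O(D_M^{1/2-11/20})=o(1)$ to \eqref{weak} in $L^1$.

Suppose that $Z\le D^{1/20}$. Then \eqref{reg} holds with $\eta=D^{-1/4}$, and $v$ is typical. Only vertices with $x_i$ in a fixed compact set contribute to the sum in \eqref{incr}, and these are typical too. For such $i$, condition on $\F_m$, use $\sum_j\xi_{vj}=d_v$, and average Proposition \ref{prop:edge}(b) over $j$. This gives
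\[
\E\xi_{vi}=\frac{d_v+d_i-\bar d}{m-1}+O\Big(\frac{\eta Z\sqrt D}m\Big)=p(1+o(1)).
\]
It follows that $m\E\zeta_i=-x_i+o(1)$, $m\E\zeta_i^2=1+o(1)$ and $m\E|\zeta_i|^3=o(1)$, with deterministic error bounds. By Taylor's formula,
\[
\ph(x_i')-\ph(x_i)=\ph'(x_i)\Big(\zeta_i+\frac{x_i}{2m}\Big)+\tfrac12\ph''(x_i)\zeta_i^2+O\big(|\zeta_i|^3+m^{-1}D^{-1/2}\big).
\]
So the conditional mean of \eqref{incr} is
\[
m^{-1}\big[\lan\mathcal L\ph+\ph,\nu_m\ran-\ph(x_v)+o(1)\big].
\]
Each $\ph(x_i')$ is an affine function of $\xi_{vi}$ with slope $O(D^{-1/2})$, and the slope vanishes unless $i$ is typical. By Proposition \ref{prop:edge}(a,c), the conditional variance of \eqref{incr} is at most $C(mp+m^2\eta p)/(m^2D)=o(1/m)$. There are $O(M)$ steps, and step $m$ lasts $(1+o(1))/m$ units of time $t$. Doob's inequality now gives \eqref{weak}.

The integrand in \eqref{weak} is bounded. Together with the moment bounds, this gives tightness of $\mu^n$, continuity of its limits, convergence of first moments, and \eqref{FBP}. By Proposition \ref{prop:mom}(a) and Fatou's lemma, $\E\lan x^4,\mu_t\ran\le C$ with $C$ independent of $t$. A second use of Fatou's lemma shows that limits are admissible.

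For MAX, $x_{v_m}=\min_ix_i$. Hence $\int_{-T}^T\lan\ph,\mu^n_t\ran\lan\psi,\beta^n_t\ran dt=0$ whenever $\ph,\psi\ge0$ are bounded and continuous with supports in $(-\infty,c)$ and $(c,\infty)$, respectively. This identity passes to the limit. Letting $c$ range over the rationals gives \eqref{compl}.
\end{proof}

\subsection{Bounded degrees}

\begin{lemma}\label{lem:sparse}
Let $p\to0$ and $np\to\infty$. For MAX, $p|I|$ is tight. Each of its subsequential limits can be written as $\int_0^\infty F_1(z)dz$, where $F$ is a possibly random solution of \eqref{DFBP}.
\end{lemma}
\begin{proof}
Take $q=6$. For $s>0$, let $m(s)=\lceil s/p\rceil\wedge n$, and put
\[
u^n_k(s)=p\,\#\{i\in V_{m(s)}:d_i(m(s))=k\},\qquad K^n(s)=d^*_{m(s)}.
\]
The maximum degree $K^n$ is nondecreasing in $s$. So for $S\ge s$, $K^n(s)$ is at most the average of $d^*_k$ over $J_{m(S)}$. Taking $S$ large, Proposition \ref{prop:mom}(a,c) shows that $K^n(s)$ is tight. Also $|I|\le\tau$, because $G_m$ has an edge whenever $m$ is good. Hence $p|I|$ is tight.

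One step changes $u^n$ by $O(p(K^n+1))$ in $\ell^1$. We may thus pass to a subsequential limit $(u,K,s_*)$ of $(u^n,K^n,p|I|)$, in which $u$ is locally Lipschitz and $K$ is nondecreasing and integer valued. For a.e.\ $s$, $u_k(s)=0$ when $k>K(s)$. Moreover, $K=0$ on $(0,s_*)$, $K\ge1$ on $(s_*,\infty)$, and
\[
\sum_ku_k(s)=s,\qquad \Sigma(s):=\sum_kku_k(s)=2\int_0^sK(s')\,ds'.
\]

When the maximum degree $\Delta$ is bounded and $\sum_jd_j\to\infty$, the switching count \eqref{forward} gives
\[
\E[\xi_{vi}\mid\F_m]\le\frac{d_vd_i}{\sum_jd_j-2\Delta(\Delta+1)}.
\]
The left sides sum to $d_v$, so $\sum_i\big|\E[\xi_{vi}\mid\F_m]-d_vd_i/\sum_jd_j\big|\to0$. On compact $s$-intervals, localized so that $K^n$ is bounded, the martingale part of $u^n_k$ has $O(1/p)$ increments of size $O(p)$. It therefore vanishes in the limit. Consequently, for a.e.\ $s>s_*$,
\begin{equation}\label{ode}
\frac{du_k}{ds}=1_{\{k=K\}}-\frac K\Sigma\big((k+1)u_{k+1}-ku_k\big),\qquad k\ge0.
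\end{equation}

Change variables to $z=\sqrt{\Sigma(s)}$. Then $dz/ds=K/z$, and $(s_*,\infty)$ is mapped onto $(0,\infty)$. Set $F_k(z)=z^{-1}\sum_{j\le k}ju_j$. Equation \eqref{ode} becomes
\[
F_k'+\frac kz(F_{k+1}-F_k)=1_{\{k\ge K\}}\quad(k\ge1),\qquad\frac{du_0}{dz}=-F_1.
\]
Since $F_k\le z$, with equality for $k\ge K$, \eqref{DFBP} holds. Also, on each bounded interval $F_k=z$ for all large $k$.

It remains to examine $z\to\infty$. Let $Q(s)=\sum_k(k-s)^6u_k(s)$. For $s\ge1$, its prelimit version is at most $Cs^4(1+W_{m(s)}+a_{m(s)}^6)$. By Proposition \ref{prop:mom}(b,c), $\PP(\sup_{[S,2S]}Q>S^5)\le C/S$. By the Borel--Cantelli lemma, a.s.\ $Q(s)\le s^5$ for all large $s$. H\"older's inequality then gives $|\Sigma(s)-s^2|\le s^{5/3}$, so $z/s\to1$. Moreover, for every $c>0$,
\[
\sum_{k:|k-s|\ge cs}(1+k/s)u_k(s)=O(1/s).
\]
This proves \eqref{infty}, and shows that $u_0(s)\to0$ as $s\to\infty$. Therefore $s_*=u_0(s_*)=\int_0^\infty F_1(z)dz$.
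\end{proof}

\section{Uniqueness}\label{s5}

Neither problem comes with an initial condition. In each case, we use a symmetry of the equation to separate two solutions in the distant past, and then apply a maximum principle.

\begin{proposition}\label{prop:u1}
If $(\mu,\beta)$ is admissible, then $\mu_t(x,\infty)\le U_*(x)$ for all $t,x$. If it is a solution of \eqref{FBP}, then $\mu_t=\mathrm{Law}(X)$ for all $t$ and $\beta_t=\delta_1$ for a.e.\ $t$.
\end{proposition}
\begin{proof}
Let $(\mu,\beta)$ be admissible and put $U(t,x)=\mu_t(x,\infty)$. Test \eqref{FBP} against primitives of functions in $C_c^\infty$, which is justified by a cutoff. This gives
\begin{equation}\label{Ueq}
\mathcal PU:=\partial_tU-\tfrac12\partial_{xx}U-\tfrac x2\partial_xU-U=-\beta_t(x,\infty)\in[-1,0].
\end{equation}
By interior parabolic regularity, $U$ lies in the Sobolev space $W^{2,1}_{r,\mathrm{loc}}$ for all $r<\infty$, and has a continuous version. That version is $U$ itself, since $\mu$ is weakly continuous and $U$ is monotone in $x$.

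Let $(\tilde\mu,\tilde\beta)$ be a solution, with tail function $\tilde U$, and suppose that one of the two pairs is the stationary one. We show that $U\le\tilde U$. By \eqref{compl}, $\mathcal P\tilde U=0$ a.e.\ on $\{\tilde U<1\}$. For $\alpha>0$, the function
\[
\hat U(t,x)=\tilde U(t,x-2\alpha e^{-t/2})
\]
likewise satisfies $\mathcal P\hat U=0$ a.e.\ on $\{\hat U<1\}$. Put $w=e^{-t}(U-\hat U)$. On $\{w>0\}$ we have $\hat U<1$, and hence $\partial_tw\le\frac12\partial_{xx}w+\frac x2\partial_xw$ there. In the variables $(e^t,e^{t/2}x)$, $w_+$ is thus a subsolution of the heat equation, bounded on compact time intervals. So $\sup_xw_+(t,x)$ is nonincreasing in $t$.

Let $y=\alpha e^{-t/2}$. If $x\ge y$, then $U-\hat U\le\mu_t(y,\infty)$. If $x<y$, then $U-\hat U\le\tilde\mu_t(-\infty,-y]$. By Markov's inequality,
\[
\sup_xw_+(t,x)\le\alpha^{-4}e^t\lan x^4,\mu_t+\tilde\mu_t\ran,
\]
and the right side tends to zero along a sequence $t\to-\infty$. Hence $w\le0$. Letting $\alpha\to0$ gives $U\le\tilde U$.

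Taking $\tilde U=U_*$ proves the first assertion. For a solution, interchanging the roles gives $U=U_*$, and then \eqref{Ueq} identifies $\beta$.
\end{proof}

\begin{proposition}\label{prop:u2}
Problem \eqref{DFBP} has at most one solution.
\end{proposition}
\begin{proof}
Let $F,\tilde F$ be solutions and let $\alpha\in(0,1)$. The functions $\hat F_k(z)=\alpha^{-2}\tilde F_k(\alpha^2z)$ also satisfy \eqref{DFBP}. Put $w_k=F_k-\hat F_k$ and $w^*=\sup_k(w_k)_+$. On a bounded interval only finitely many $w_k$ are nonzero, so $w^*$ is locally Lipschitz.

At a.e.\ point where $w^*>0$, its derivative equals $w_k'$ for a maximizing $k$. There $\hat F_k<F_k\le z$, so \eqref{DFBP} gives
\[
w_k'\ge\frac kz(w_k-w_{k+1})\ge0.
\]
Thus $w^*$ is nondecreasing. On the other hand, $w_k\le F_{\lfloor\alpha z\rfloor}(z)$ for $k\le\alpha z$, and $w_k\le z-\hat F_{\lceil\alpha z\rceil}(z)$ for $k>\alpha z$. Both bounds tend to zero as $z\to\infty$, by \eqref{infty}. Hence $w^*=0$. Letting $\alpha\to1$ gives $F\le\tilde F$, and the reverse inequality follows by symmetry.
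\end{proof}

\section{Proof of main results}\label{s6}

\begin{proof}[Proof of Theorem \ref{th1}]
Take $q\ge\max(8,4r)$. Call a step $m>\tau$ \emph{ordinary} if $|d^*_m-D_m|\le D_m^{3/4}$, and \emph{exceptional} otherwise. Let $N$ be the number of exceptional steps. We have $|d^*_m-D_m|\le(1+|a_m|+|g_m|)\sqrt{D_m}$. By Proposition \ref{prop:mom}(a), the expected number of exceptional steps in $J_m$ is therefore at most $CmD_m^{-q/4}$. So the expected number with $m>L/p$ is at most $Cp^{-1}L^{1-q/4}$. There are at most $L/p$ other steps. Markov's inequality and Proposition \ref{prop:mom}(c) give
\begin{equation}\label{Ntau}
\PP\big(p(N+\tau)>L\big)\le CL^{-r}.
\end{equation}

(a) If $v_m$ is accepted, put $m'=m-1-d^*_m$. The intervals $(m',m]$ belonging to different accepted vertices are disjoint. If the step is ordinary, then $|m'/m-(1-p)|\le2pD_m^{-1/4}$. Recall that $1-p\ge\eps$, $\log b\ge p$, and $D_m\ge\theta^{-2}$ is large. It follows that $m'\ge1/p$ and
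\[
\Big|\log\frac m{m'}-\log b\Big|\le CD_m^{-1/4}\log\frac m{m'}\le C\int_{m'}^m(px)^{-1/4}\frac{dx}x.
\]
Let $N_0$ be the number of acceptances at ordinary steps. Summing over them,
\begin{equation}\label{sumlog}
\Big|\sum\log\frac m{m'}-N_0\log b\Big|\le C.
\end{equation}
The sum in \eqref{sumlog} is at most $\log(np)$. Hence
\[
|I|\le N_0+N+\tau\le\log_b(np)+C/p+N+\tau,
\]
and \eqref{Ntau} gives (a).

(b) For MIN, the intervals $(m',m]$ of the acceptances with $m>\tau$ cover $(\tau,n]$. At such a step $d^*_m\le\bar d_m\le(1+2\theta)D_m$. So $\log(m/m')\le Cp$, even if the step is exceptional. By \eqref{sumlog},
\[
\log(np)-p\tau\le\log(n/\tau)\le N_0\log b+C+CpN.
\]
Thus $|I|\ge\log_b(np)-C/p-CN-\tau$. Together with \eqref{Ntau} and (a), this proves (b).

(c) No vertex is accepted at an ordinary step, so $|I|\le N+\tau$, and \eqref{Ntau} applies. For MAX, the bound $|I|\ge\sum_i(1+d_i(n))^{-1}$ of \cite{Gr} and Jensen's inequality give $\E|I|\ge n/(1+np)\ge1/(2p)$.
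\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Number the colours in order of first use, and let $I_c$ be the $c$-th colour class. We claim that $I_c$ is the output of a degree-driven algorithm.

This algorithm simulates the colouring. Its remaining set $V'$ consists of the uncoloured vertices that have no neighbour of colour $c$. It knows the degrees of $G[V']$ and all edges with an endpoint outside $V'$, and hence everything that the colouring knows. When the colouring deletes a vertex of $V'$, the algorithm deletes it too, and accepts it if it receives colour $c$. No vertex outside $V'$ can receive colour $c$ later. This proves the claim.

By Theorem \ref{th1}(a), the variables $Y_c=p(|I_c|-\log_b(np))_+$ have uniformly bounded $r$-th moments. Let $k=\lfloor n/(\log_b(np)+L/p)\rfloor$; we may assume $k\ge1$. If at most $k$ colours are used, then $k^{-1}\sum_{c\le k}Y_c\ge L$. The result follows from Jensen's and Markov's inequalities.
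\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By the definition of $\lambda_m$,
\[
\frac{p(m-1)-d_i(m)}{\sigma_m}=x_i(m)+\lan x,\nu_m\ran,\qquad\frac{p(m-1)-\bar d_m}{\sigma_m}=2\lan x,\nu_m\ran.
\]
By Lemma \ref{lem:hyd} and Proposition \ref{prop:u1}, every subsequential limit of $\lan x,\nu_M\ran$ is at most $\E X=2$. This gives (a).

For MAX, the same two results show that $(\mu^n,\beta^n)$ converges in probability to $(\mathrm{Law}(X),\delta_1(dx)dt)$, and that $\lan x,\mu^n_t\ran\to2$ locally uniformly in $t$. The first two assertions of (b) follow at $t=0$. The third follows from the convergence of $\beta^n$ on the time interval $[-\log2,0]$.

Equation \eqref{FBP} is invariant under $x\mapsto-x$. So the reversed statements follow by applying the same argument to the positions $-x_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Lemma \ref{lem:sparse} provides a solution of \eqref{DFBP} with $\int_0^\infty F_1<\infty$, and Proposition \ref{prop:u2} shows that it is the only one. Hence every subsequential limit of $p|I|$ equals the constant $\kappa$, which gives convergence in probability. Finally, $|I|\ge n/(1+\bar d_n)$ by \cite{Gr}, so $\kappa\ge1$.
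\end{proof}

\end{document}
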